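\documentclass[11pt]{article}

\usepackage{fullpage, amsmath, amssymb, amsthm}

\title{A short proof of the square-root bound for voting trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
  The head-to-head majorities among $n$ candidates form a tournament, which
  need not have an evident winner.  A \emph{voting tree} picks one by a
  schedule of knockout matches, fixed in advance, which a candidate may
  enter many times.  Iglesias, Ince, and Loh constructed a voting tree
  whose winner has out-degree at least $(\sqrt{2}+o(1))\sqrt{n}$ in every
  tournament.

  We prove their theorem, with the same bound for every $n$, by a short
  extremal argument: if a suitably chosen tree failed on some tournament,
  then two more matches would improve it.  As a separate supplement, we
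  give an elementary account of how ideas from universal algebra raise the
  guarantee to $n/3$.
\end{abstract}

\section{Introduction}

Majority rule settles an election between two candidates, but among three
or more the pairwise majorities may run in cycles.  They are recorded by a
\emph{tournament}, a directed graph on the candidates in which exactly one
member of each pair beats the other.  A natural winner is a candidate of
maximum out-degree, known as a \emph{Copeland winner}.  This note concerns
how large an out-degree can be secured by a schedule of matches which is
drawn up before the tournament is known.

We begin with the terminology.  A \emph{voting tree} on a finite set $V$ of
candidates is either a single leaf $v \in V$, or a tree $\Theta \vee \Phi$
formed by joining two voting trees on $V$ under a new root.  A candidate may
label any number of leaves.  Given a tournament on $V$, the leaf $v$ elects
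$v$, and $\Theta \vee \Phi$ elects the winner of the match between its two
\emph{finalists}, the candidates elected by $\Theta$ and by $\Phi$.  (A
candidate matched against itself advances.)  The \emph{performance
guarantee} of a tree is the least out-degree of its winner, over all
tournaments on $V$.  A tree on a subset $S \subseteq V$ is also a tree on
$V$, and its winner depends only on the edges inside $S$.

Voting trees go back to Farquharson \cite{Farquharson}.  Moulin
\cite{Moulin} showed that they cannot always find a Copeland winner, and
Fischer, Procaccia, and Samorodnitsky \cite{FPS} asked how close they can
come.  An ordinary balanced bracket guarantees only $\lfloor \log_2 n
\rfloor$.  The main theorem of Iglesias, Ince, and Loh \cite{IIL} does much
better.  We state it in the exact form which their proof yields.

\begin{theorem}[Iglesias, Ince, and Loh]
  \label{thm:main}
  Let $k \geq 0$ be an integer.  On any set of $n > k(k+1)/2$ candidates,
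  there is a voting tree with performance guarantee at least $k$.  In
  particular, for every $n$ one can guarantee $\lfloor \sqrt{2n} \rfloor -
  1 = (\sqrt{2}+o(1))\sqrt{n}$.
\end{theorem}

The inductive step in \cite{IIL} sets one candidate aside, and builds a
copy of the previous tree on every subset of a suitable size.  A hitting
set argument shows that these copies have many distinct winners.  They are
then inserted in a one-against-all gadget, which is analyzed in a separate
lemma.

Our purpose is to give a simpler proof, which appears in full in Section
\ref{sec:lower}.  We take from \cite{IIL} the idea of gaining one victory
per step against a distinguished candidate $p$, and we arrive at the same
recurrence.  The difference is that we never count the opponents whom $p$
defeats in the tree.  We look at one tournament on which an extremal tree
fails, and apply induction to one set, the candidates who beat $p$ there.
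The family of subsets and the hitting set argument disappear, and the gadget
lemma shrinks to an observation about a single match.

There is also a heavier, algebraic approach to voting trees.  Building on
work of Srivastava and Trick \cite{ST}, Horan \cite{Horan12} characterized
the functions which they compute.  As we recall it, his later manuscript
\cite{Horan13} uses Mar\'oti's theory of tournament algebras \cite{Maroti}
and obtains a constant fraction of the maximum out-degree; we cite that
result from memory and do not rely on it.  Since Theorem \ref{thm:main} is
nevertheless quoted as the record in later combinatorial work \cite{LW}, we
add a self-contained proof of a linear bound.

\begin{theorem}
  \label{thm:linear}
  For every $n \geq 2$, there is a voting tree on $n$ candidates with
  performance guarantee at least $n/3$.
\end{theorem}

We claim no priority for this statement.  Its proof, in Section
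\ref{sec:prime}, is longer than our proof of Theorem \ref{thm:main}, and
plays no part in it.

\section{Lower bound}
\label{sec:lower}

We work with trees which can fail only by electing one particular
candidate.

\begin{definition}
  Given $k \geq 1$ and a candidate $p$, a voting tree is \textbf{safe} if,
  in every tournament, its winner either is $p$, or beats $p$ and at least
  $k-1$ other candidates.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  We use induction on $k$.  For $k=0$ a leaf suffices, so let $k \geq 1$
  and fix a candidate $p$.  The leaf $p$ is safe.  Among all safe trees,
  choose $\Theta$ to elect $p$ in the fewest tournaments.

  Suppose that $\Theta$ has guarantee less than $k$.  Being safe, it must
  elect $p$ in some tournament $T$ where $p$ has out-degree at most $k-1$.
  The set $S$ of candidates who beat $p$ in $T$ then has size at least $n-k
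  > (k-1)k/2$.  By induction, there is a tree $\Phi$ on $S$ with guarantee
  at least $k-1$.  Let
  \begin{displaymath}
    \Theta' = \Theta \vee (p \vee \Phi) \,.
  \end{displaymath}

  In every tournament, the winner of $\Phi$ beats at least $k-1$ members of
  $S$.  As $p \notin S$, the tree $p \vee \Phi$ is safe.  So each finalist
  of $\Theta'$ either is $p$, or beats $p$ and $k-1$ others.  It follows
  that $\Theta'$ is safe, and that it elects $p$ only when both finalists
  are $p$.  Thus $\Theta'$ elects $p$ only in tournaments where $\Theta$
  does.  It does not elect $p$ in $T$, because there $p$ loses to the
  winner of $\Phi$.  This contradicts the choice of $\Theta$.

  For the last assertion, $k = \lfloor \sqrt{2n} \rfloor - 1$ satisfies
  $k(k+1) < (k+1)^2 \leq 2n$.
\end{proof}

\section{Prime tournaments}
\label{sec:prime}

We turn to the supplementary result.  A \emph{module} of a tournament is a
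set $M$ of vertices such that each vertex outside $M$ beats either all of
$M$ or none of it.  A tournament $Q$ on at least three vertices is
\emph{prime} if it has no module $M$ with $2 \leq |M| < |Q|$.  Such a
tournament is strongly connected, since both sides of a one-way cut are
modules.  We write $x \vee y$ for the winner between two vertices, and apply
this operation to tuples coordinatewise.  The next lemma belongs to the
theory of subdirect products developed by Mar\'oti \cite{Maroti} and Bulatov
\cite{Bulatov}; we prove it directly.

\begin{lemma}
  \label{lem:product}
  Let $Q_1, \ldots, Q_N$ be prime tournaments, and let $R \subseteq Q_1
  \times \cdots \times Q_N$ be closed under $\vee$.  Suppose that $R$
  projects onto each factor, and that none of its projections to two
  factors is the graph of a bijection.  Then $R$ is the whole product.
\end{lemma}

\begin{proof}
  By induction, we may assume that $N \geq 2$ and that $R$ projects onto
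  the product of any $N-1$ factors.  We first find two elements of $R$
  which differ in exactly one coordinate.  For $N=2$, they exist because
  $R$ is not the graph of a bijection.  For $N \geq 3$, prescribe all
  coordinates but the third to obtain $r,s \in R$ such that $r_1$ beats
  $s_1$, $s_2$ beats $r_2$, and $r_i = s_i$ for $i > 3$.  Then $r \vee s$
  agrees with one of $r,s$ in the third coordinate, and differs from that
  one in exactly one place.

  So we may write the product as $A \times Q$, where $Q$ is one of the
  factors, all the fibers $R_a = \{x : (a,x) \in R\}$ are nonempty, and
  some fiber has at least two elements.  If $x \in R_a$ and $w \in R_c$,
  then $x \vee w \in R_{a \vee c}$.  Since $a \vee (a \vee c) = a \vee c$,
  we also have:
  \begin{equation}
    \label{eq:absorb}
    \text{a vertex of $R_a$ which beats a vertex of $R_{a \vee c}$ lies in
    $R_{a \vee c}$.}
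  \end{equation}
  In particular, $R_{a \vee c}$ contains every strongly connected subset of
  $R_a$ which it meets.

  Next we find a cyclic triangle in a fiber.  Choose a vertex $u$ which
  beats another vertex in a common fiber.  Let $M$ consist of $u$ and all
  vertices which lose to $u$ and share a fiber with it.  Then $2 \leq |M| <
  |Q|$, so some $w \notin M$ beats one member of $M$ and loses to another.
  Take $c$ with $w \in R_c$.  If $u$ beats $w$, choose $v \in M$ which
  loses to $w$; then $u \vee w = u$ and $v \vee w = w$ share a fiber,
  contrary to $w \notin M$.  So $w$ beats $u$ and loses to some $v \in M$.
  Take $a$ with $u,v \in R_a$.  Then $R_{a \vee c}$ contains $u \vee w = w$
  and $v \vee w = v$, and it contains $u$ by \eqref{eq:absorb}.  This is
  the required triangle.

  Now let $D$ be a largest strongly connected set contained in a fiber, say
  $D \subseteq R_a$, so that $|D| \geq 3$.  If $D \neq Q$, then some $w
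  \notin D$ beats one member of $D$ and loses to another.  Take $c$ with $w
  \in R_c$.  The fiber $R_{a \vee c}$ contains $w$ and meets $D$, so it
  contains the larger strongly connected set $D \cup \{w\}$, which is
  impossible.  Hence $R_a = Q$, and by \eqref{eq:absorb}, $R_{a \vee c} =
  Q$ for every $c \in A$.  As the factors are strongly connected, steps of
  the form $a \mapsto a \vee c$ reach all of $A$, changing one coordinate
  at a time.  So every fiber is $Q$.
\end{proof}

It remains to attach a prime tournament to each input.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
  We consider only trees in which every candidate appears.  In a tournament
  $T$, such a tree elects a member of the top strong component $C$, since
  all of $C$ beats all of its complement.  If $|C|=1$, the winner has
  out-degree $n-1 \geq n/3$.  Otherwise, partition $C$ into as few modules
  as possible, using at least two.  The parts are the vertices of a
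  strongly connected tournament $Q$.  It is prime, because the parts in a
  nontrivial module of $Q$ could be merged.  Evaluating a tree $\Theta$
  from the leaves up, we see that the part containing its winner depends
  only on $Q$, viewed as a tournament whose vertices are sets of
  candidates.  Call this part $\Theta(Q)$.

  Let $Q_1, \ldots, Q_N$ be the distinct tournaments which arise in this
  way, and let $R$ consist of all tuples $(\Theta(Q_1), \ldots,
  \Theta(Q_N))$.  It is closed under $\vee$.  It projects onto each $Q_i$
  by strong connectivity, since passing from $\Theta$ to $\Theta \vee v$,
  for a suitable candidate $v$, moves the outcome to any part which beats
  the present one.

  Suppose that some bijection $\phi$ satisfies $\Theta(Q_j) =
  \phi(\Theta(Q_i))$ for all $\Theta$.  Then $\phi$ respects $\vee$, and so
  preserves edges.  Given a candidate $v$ in a part $X$ of $Q_i$, choose
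  $\Theta$ such that $X$ beats $\Theta(Q_i)$.  Then $(\Theta \vee v)(Q_j) =
  \phi(X) \neq \Theta(Q_j)$, which forces $v \in \phi(X)$.  Thus $X
  \subseteq \phi(X)$, with equality by symmetry, and so $Q_i = Q_j$.  Lemma
  \ref{lem:product} therefore applies, and a single tree realizes any
  choice of one part from each $Q_i$.

  In each $Q_i$, with underlying set $C$, choose a part which beats at
  least $|C|/3$ candidates in the other parts.  This is possible: if some
  part has size at least $|C|/3$, take a part which beats it.  If not, more
  than $|C|^2/3$ edges join different parts, so some candidate wins more
  than $|C|/3$ of them, and we take its part.  The winner now has
  out-degree at least $n - |C| + |C|/3 \geq n/3$.
\end{proof}

\section{Concluding Remarks}

Our proof of Theorem \ref{thm:main} specifies its tree by an extremal
property, whereas \cite{IIL} gives an explicit recursion.  It can still be
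read as a construction.  Start from the leaf $p$, and as long as the current
tree $\Theta$ fails on some tournament, replace it by $\Theta \vee (p \vee
\Phi)$ as in Section \ref{sec:lower}.  Each replacement repairs that
tournament and spoils no other, so the process terminates.  Neither proof
gives a polynomial bound on the number of leaves, and it would be
interesting to know what guarantee is possible for trees of polynomial size.

\end{document}
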